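\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cT{\mathcal{T}}
\newcommand\RR{\mathbb{R}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Teichm\"uller space is totally geodesic]{A Short Proof That Teichm\"uller Space Is Totally Geodesic In Goldman Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q. Li proved that the Loftin metric on Goldman space $\cB(S)$ restricts to a multiple of the Weil-Petersson metric on Teichm\"uller space, and that Teichm\"uller space is totally geodesic for it. We give a short proof which uses neither the duality of affine spheres nor cubic differentials. An elementary inequality shows that the variation of the Cheng-Yau metric contributes nothing to the second fundamental form. The proof also applies to the metric of Darvishzadeh and Goldman.
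\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. Marked convex $\RR P^2$-structures on $S$ form a manifold $\cB(S)$, called Goldman space \cite{Goldman90}, and the Klein model of the hyperbolic plane places Teichm\"uller space $\cT(S)$ inside it.

A tangent vector to $\cB(S)$ is a cohomology class with coefficients in a flat bundle. Once metrics on $S$ and on the bundle are chosen, it can be measured by the $L^2$ norm of its harmonic representative. Darvishzadeh and Goldman \cite{DG} made this choice with the Koszul-Vinberg metric of a convex cone, and the result is the \emph{DG metric}. Following a suggestion of Loftin \cite{Loftin02}, Li \cite{Li} used the Cheng-Yau metric of the cone, and the result is the \emph{Loftin metric}. We give new proofs of the two main theorems of \cite{Li}. The Weil-Petersson metric $g_{WP}$ is normalized as $\int_S|\mu|^2dA$ on harmonic Beltrami differentials $\mu$.

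\begin{theorem}\label{WP}
On $\cT(S)$, the Loftin metric and the DG metric both induce $4g_{WP}$.
\end{theorem}

\begin{theorem}\label{total}
The submanifold $\cT(S)\subset\cB(S)$ is totally geodesic for the Loftin metric.
\end{theorem}

Li obtains Theorem \ref{WP} by matrix computations over the upper half plane, and Theorem \ref{total} by showing that projective duality is an isometry with fixed set $\cT(S)$. The second argument rests on the duality theorem for hyperbolic affine spheres and on the parametrization of $\cB(S)$ by cubic differentials \cite{Labourie,Loftin01}. We need none of this. Away from $\cT(S)$, all we use about the Cheng-Yau metric is that it varies differentiably. So the same proof covers the case which \cite{Li} leaves undecided.

\begin{theorem}\label{DGtotal}
The submanifold $\cT(S)\subset\cB(S)$ is totally geodesic for the DG metric.
\end{theorem}

Li's construction was adapted to other groups by Tamburelli \cite{Tamburelli} and Rungi \cite{Rungi}. The work closest to ours is the recent paper of Kim and Wan \cite{KW}. In studying the almost complex structure of \cite{DG}, they find that the DG metric has zero first derivative in Coulomb coordinates centered at a Fuchsian point (see \cite[\S 1.2]{KW}). That is a first order statement of the same kind as ours. Theorem \ref{DGtotal} can presumably be extracted from it, and we claim no priority for that theorem. Our argument needs no special chart and no knowledge of the harmonic forms transverse to $\cT(S)$. For an earlier vanishing result at Fuchsian points, concerning the harmonic metric, see Labourie and Wentworth \cite[Theorem 3.5.1]{LW}.

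The description of tangent vectors to $\cT(S)$ by closed forms built from Codazzi tensors is also known: see Bonsante and Seppi \cite{BS}, and \cite[\S 2.1]{KW}, where the forms $\alpha_B$ below appear. We prove what we need about these forms.

\subsection*{Outline of the proof}
A tangent vector to $\cT(S)$ is represented by a 1-form $\alpha_B$ whose values are self-adjoint, and $*\alpha_B$ is a form of the same kind. Hence $\alpha_B$ is harmonic, which gives Theorem \ref{WP}.

The main observation is that, among \emph{all} metrics on the surface and on the bundle, the hyperbolic ones give $\alpha_B$ the smallest norm (Lemma \ref{minimum}). When we differentiate the length of a tangent vector in a normal direction, we may therefore hold both metrics fixed. What remains is the trace pairing of a skew endomorphism of $\RR^{2,1}$ with a symmetric one, and this is zero.

\subsection*{Plan of the paper}
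We fix notation in \S\ref{setting}, define the two metrics in \S\ref{metrics}, and describe $\cT(S)$ in \S\ref{embedding}. Theorem \ref{WP} is proved in \S\ref{restriction}, and Theorems \ref{total} and \ref{DGtotal} in \S\ref{geodesic}.

\section{Deformation space of convex $\RR P^2$-structures}\label{setting}

A convex $\RR P^2$-structure on $S$ is given by a representation $\rho:\pi_1(S)\to SL(3,\RR)$ and a $\rho$-equivariant diffeomorphism $\mathrm{dev}:\widetilde S\to\Omega$, where $\Omega$ is a bounded convex domain in an affine chart of $\RR P^2$. The representation is irreducible and preserves the open convex cone $\cC\subset\RR^3$ over $\Omega$. Let $E=\widetilde S\times_\rho\RR^3$, with its flat connection $D$ and its parallel volume form, and let $\fsl(E)$ be the flat bundle of traceless endomorphisms.

We use the standard description of $\cB(S)$, the space of isotopy classes of such structures \cite{Goldman84,Goldman90}. Holonomy identifies it with a smooth open subset of the space of conjugacy classes of representations. A smooth map into $\cB(S)$ is locally realized by a smooth family $(\mathrm{dev}_u,\rho_u)$. The tangent space is $H^1(S;\fsl(E))$: if the bundles along a smooth path are identified with a fixed bundle $E$, preserving volume forms, then the velocity of the path is the class of the closed 1-form $\partial_tD_t$.

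\section{Two Riemannian metrics on $\cB(S)$}\label{metrics}

A Riemannian metric $g$ on $S$ and an inner product $h$ on $E$ define a pairing of $\fsl(E)$-valued 1-forms,
\[
(\beta,\alpha)_{g,h}=\int_S\tr(\beta\wedge *\alpha^\dagger).
\]
Here $\dagger$ is the $h$-adjoint and $*\alpha=-\alpha\circ J$, where $J$ is the positive rotation by a right angle for $g$. Multiplying $g$ or $h$ by a constant does not change the pairing. A closed form is \emph{harmonic} if it is orthogonal to all exact forms. Each class has one harmonic representative, and pairing these defines an inner product $G$ on $H^1(S;\fsl(E))$. Thus, for closed forms $\alpha$ and $\beta$,
\begin{align}
G([\alpha],[\alpha])&\le(\alpha,\alpha)_{g,h},\label{upper}\\
G([\beta],[\alpha])&=(\beta,\alpha)_{g,h}\quad\text{if $\alpha$ is harmonic.}\label{equal}
\end{align}

\subsection*{The Loftin metric and the DG metric}
The cone $\cC$ carries two natural positive functions. The Cheng-Yau function $\sigma$ is the unique one for which $\frac13\Hess\log\sigma$ is a complete metric with determinant $\sigma^2$ (see \cite{CY}). The Koszul-Vinberg function is $k(x)=\int_{\cC^*}e^{-\psi(x)}d\psi$, where $\cC^*$ is the dual cone. If $F$ is either function, then $\Hess\log F$ is positive definite and
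\begin{equation}\label{invariance}
F(Ax)=|\det A|^{-1}F(x)\quad\text{for every linear automorphism $A$ of $\cC$.}
\end{equation}
Lift $\mathrm{dev}$ to a map $f:\widetilde S\to F^{-1}(1)$, and set
\[
h_p=\tfrac13(\Hess\log F)_{f(p)},\qquad g=h(df\,\cdot\,,df\,\cdot\,).
\]
These descend to $E$ and to $S$. The resulting $G$ is the \emph{Loftin metric} if $F=\sigma$, and the \emph{DG metric} if $F=k$. Differentiating $\log F(f)=0$ twice shows that $D_X(df(Y))\equiv g(X,Y)f$ modulo the image of $df$. So for $F=\sigma$ the metric $g$ is the Blaschke metric used in \cite{Li}.

The following routine fact is implicit in calling the Loftin metric Riemannian. We include the usual argument (compare \cite[Lemma 10.6]{Fox}).

\begin{lemma}\label{smooth}
Let $F=\sigma$. In a smooth family of convex structures, $(g_u,h_u)$ depends smoothly on $u$. Consequently $G$ is smooth.
\end{lemma}

\begin{proof}
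Choose equivariant lifts $m_u:\widetilde S\to\cC_u$ of $\mathrm{dev}_u$, smoothly in $u$. By (\ref{invariance}), the function $\varphi=\frac13\log\sigma_u$ has the form $\varphi(r\,m_u(p))=v(p)-\log r$, with $v$ a function on $S$. So $\log\det\Hess\varphi=6\varphi$ is an elliptic equation for $v$ on the closed surface $S$, depending smoothly on $u$. It has only one solution with $\Hess\varphi>0$, since at a maximum of $\varphi_1-\varphi_2$ we have $\Hess\varphi_1\le\Hess\varphi_2$ and hence $\varphi_1\le\varphi_2$. Its linearization is $w\mapsto h^{ij}w_{ij}-6w$, with $w$ constant along rays. This operator has index zero and is injective by the maximum principle. The implicit function theorem in H\"older spaces gives the first claim.

For a smooth family of closed forms $\alpha_u$, we have
\[
G([\alpha_u],[\alpha_u])=\min_\xi\,(\alpha_u+D_u\xi,\alpha_u+D_u\xi)_{g_u,h_u},
\]
where $\xi$ ranges over $W^{1,2}$ sections of $\fsl(E)$. This quadratic function of $\xi$ is coercive, because $\fsl(E)$ has no nonzero parallel section. So its minimum is as regular in $u$ as its coefficients.
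\end{proof}

\section{Embedding of Teichm\"uller space}\label{embedding}

Let $Q$ be the bilinear form of $x_1^2+x_2^2-x_3^2$, and let $H=\{Q(x,x)=-1,\ x_3>0\}$. A hyperbolic metric $g$ on $S$ has a developing isometry $f:\widetilde S\to H$, whose projectivization is a convex structure. This embeds $\cT(S)$ in $\cB(S)$. The form $Q$ is parallel on $E$, and the tangent space to $\cT(S)$ is $H^1(S;\fso(Q))$, where $\fso(Q)\subset\fsl(E)$ consists of the $Q$-skew endomorphisms \cite{Goldman84}.

Identify $TS\oplus\RR$ with $E$ by $(Y,r)\mapsto df(Y)+rf$. Then $Q=g\oplus(-1)$, and we put $h_g=g\oplus1$. For $X\in TS$, define an endomorphism of $E$ by
\[
\widehat X(Y,r)=(rX,\,g(X,Y)).
\]
From the definition,
\begin{equation}\label{hat}
\widehat X\in\fso(Q),\qquad \widehat X\text{ is $h_g$-self-adjoint},\qquad \tr(\widehat X^2)=2g(X,X).
\end{equation}
The structure equations of the hyperboloid read $D_X=\nabla_X+\widehat X$, where $\nabla$ is the Levi-Civita connection on $TS$ and the trivial connection on $\RR$.

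\begin{lemma}\label{round}
At a hyperbolic structure $g$, both choices of $F$ give the pair $(g,h_g)$, up to constant factors.
\end{lemma}

\begin{proof}
By (\ref{invariance}), $F$ is constant on $H$ and homogeneous of degree $-3$. So $\frac13\log F=-\frac12\log(-Q(x,x))+\text{const}$. Its Hessian at $x\in H$ is $Q+2Q(x,\cdot)^2=h_g$. Passing to $F^{-1}(1)$, a dilate of $H$, multiplies the Hessian by a constant.
\end{proof}

Let $\cK(g)$ be the space of traceless $g$-self-adjoint endomorphisms $B$ of $TS$ which satisfy the Codazzi equation $d^\nabla B=0$. Equivalently, $g(B\cdot,\cdot)$ is the real part of a holomorphic quadratic differential. In particular, $B\in\cK(g)$ implies $BJ\in\cK(g)$. Call a path of hyperbolic metrics \emph{horizontal} if $\partial_tg_t=2g_t(B_t\cdot,\cdot)$ with $B_t\in\cK(g_t)$ for all $t$. We recall the Riemannian description of Teichm\"uller space.

\begin{proposition}[Fischer and Tromba \cite{FT,Tromba}]\label{FT}
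Every smooth path of hyperbolic metrics becomes horizontal after pulling back by an isotopy which starts at the identity. Initial velocities of horizontal paths identify $T_{[g]}\cT(S)$ with $\cK(g)$, and $g_{WP}(B,B)=\frac12\int_S\tr(B^2)\,dA_g$.
\end{proposition}

For $B\in\cK(g)$, define an $\fso(Q)$-valued 1-form by $\alpha_B(X)=\widehat{BX}$.

\begin{lemma}\label{velocity}
Along a horizontal path $g_t$, the bundles $E_t$ can be identified with $E_0$ so that $Q$ is independent of $t$ and $\partial_tD_t=\alpha_{B_t}$. In particular, $\alpha_B$ is closed and represents the tangent vector $B$.
\end{lemma}

\begin{proof}
Solve $\partial_t\theta_t=\theta_tB_t$ with $\theta_0=\mathrm{Id}_{TS}$. Then $g_t=g_0(\theta_t\cdot,\theta_t\cdot)$, because both sides solve the same linear differential equation in $t$. Identify $E_t$ with $E_0$ by $\theta_t\oplus1$. This preserves $Q$ and the volume form, and takes $\widehat X$ to $\widehat{\theta_tX}$. Hence
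\[
(D_t)_X=\nabla^t_X+\widehat{\theta_tX},
\]
where $\nabla^t$ is the Levi-Civita connection of $g_t$ transported by $\theta_t$. It remains to see that $\nabla^t$ is constant. It preserves $g_0$, so $\partial_t\nabla^t=a\otimes J_0$ for a real 1-form $a$. It satisfies $d^{\nabla^t}\theta_t=0$ because the torsion vanishes, and $d^{\nabla^t}(\partial_t\theta_t)=0$ by the Codazzi equation. Differentiating the first identity and using the second gives $a\wedge J_0\theta_t=0$. As $J_0\theta_t$ is invertible, $a=0$.
\end{proof}

\section{The restriction of the two metrics}\label{restriction}

In this section $G$ is either metric, evaluated at a hyperbolic structure $g$. By Lemma \ref{round}, it is computed with the pair $(g,h_g)$. Theorem \ref{WP} is a consequence of the next statement.

\begin{proposition}\label{harmonic}
For $B\in\cK(g)$ the form $\alpha_B$ is harmonic, and for every closed form $\beta$,
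\begin{equation}\label{pairing}
G([\beta],[\alpha_B])=\int_S\tr(\beta\wedge*\alpha_B).
\end{equation}
\end{proposition}

\begin{proof}
Both $\alpha_B$ and $*\alpha_B=-\alpha_{BJ}$ are closed by Lemma \ref{velocity}, and $\alpha_B^\dagger=\alpha_B$ by (\ref{hat}). So for any section $\xi$ of $\fsl(E)$,
\[
(D\xi,\alpha_B)_{g,h_g}=\int_S\tr(D\xi\wedge*\alpha_B)=\int_Sd\,\tr(\xi\,{*\alpha_B})=0.
\]
Thus $\alpha_B$ is harmonic, and (\ref{pairing}) is (\ref{equal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{WP}]
Let $e_1,e_2$ be a local $g$-orthonormal frame. By (\ref{pairing}) and (\ref{hat}),
\begin{equation}\label{norm}
G([\alpha_B],[\alpha_B])=\int_S\sum_i2g(Be_i,Be_i)\,dA_g=2\int_S\tr(B^2)\,dA_g.
\end{equation}
This is $4g_{WP}(B,B)$ by Proposition \ref{FT}.
\end{proof}

\section{Teichm\"uller space is totally geodesic in $\cB(S)$}\label{geodesic}

We first prove the inequality which replaces duality, and then compute the second fundamental form. The inequality combines two classical ones: a self-adjoint matrix has least norm in its conjugacy class, and energy is at least area.

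\begin{lemma}\label{minimum}
Let $g$ be hyperbolic and $B\in\cK(g)$. For every metric $g'$ on $S$ and every inner product $h'$ on $E$,
\[
(\alpha_B,\alpha_B)_{g',h'}\ \ge\ (\alpha_B,\alpha_B)_{g,h_g}.
\]
\end{lemma}

\begin{proof}
Take adjoints and norms of endomorphisms with respect to $h'$. Every $A$ satisfies $\tr(AA^\dagger)-\tr(A^2)=\frac12|A-A^\dagger|^2\ge0$. Since $B$ is traceless, $B^2=\frac12\tr(B^2)\,\mathrm{Id}$. So (\ref{hat}) gives
\[
|\alpha_B(X)|^2\ \ge\ 2g(BX,BX)=\tr(B^2)\,|X|_g^2.
\]
On a positive $g'$-orthonormal frame $e_1,e_2$, the integrand of $(\alpha_B,\alpha_B)_{g',h'}$ therefore has the value
\[
|\alpha_B(e_1)|^2+|\alpha_B(e_2)|^2\ \ge\ \tr(B^2)\bigl(|e_1|_g^2+|e_2|_g^2\bigr)\ \ge\ 2\tr(B^2)\,dA_g(e_1,e_2).
\]
Integrate and compare with (\ref{norm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
At a point of $\cT(S)$, let $V$ be a tangent vector and $N$ a normal vector. Choose a smooth map $c(s,t)$ into $\cB(S)$ with $c(0,t)\in\cT(S)$ for all $t$, and with $\partial_tc=V$ and $\partial_sc=N$ at the origin. Let $\nabla^G$ be the Levi-Civita connection of $G$. At the origin, the second fundamental form satisfies
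\begin{equation}\label{second}
G(\mathrm{II}(V,V),N)=G(\nabla^G_t\partial_tc,\partial_sc)=\partial_t\,G(\partial_sc,\partial_tc)-\tfrac12\,\partial_s\,G(\partial_tc,\partial_tc).
\end{equation}
We show in three steps that the last two terms cancel.

\smallskip
\emph{Step 1: Choice of representatives.}
Realize $c$ by a smooth family of convex structures. After pulling back by an isotopy depending only on $t$, the hyperbolic metrics $g_t$ at $s=0$ form a horizontal path. Identify the bundles at $s=0$ with a fixed bundle $E$ by Lemma \ref{velocity}, and extend the identification smoothly to all $(s,t)$, preserving volume forms. We obtain flat connections $D_{s,t}$ on $E$. The closed forms $\alpha=\partial_tD_{s,t}$ and $\beta=\partial_sD_{s,t}$ represent $\partial_tc$ and $\partial_sc$, and
\begin{equation}\label{mixed}
\partial_s\alpha=\partial_t\beta,\qquad \alpha(0,t)=\alpha_{B_t}.
\end{equation}

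Let $\fm$ be the bundle of traceless $Q$-symmetric endomorphisms. The splitting $\fsl(E)=\fso(Q)\oplus\fm$ is parallel for $D_{0,0}$ and orthogonal for the trace form. Split $\beta(0,0)=\beta'+\beta''$ accordingly; both parts are closed. The class $[\beta'']$ is normal to $\cT(S)$ by (\ref{pairing}). So $[\beta']=N-[\beta'']$ is both tangent and normal, and hence $\beta'=D_{0,0}\xi$ for a section $\xi$ of $\fsl(E)$. Replacing $D_{s,t}$ by $e^{s\xi}\circ D_{s,t}\circ e^{-s\xi}$ leaves $D_{0,t}$ unchanged and subtracts $D_{0,0}\xi$ from $\beta(0,0)$. We may therefore assume that $\beta(0,0)$ takes values in $\fm$.

\smallskip
\emph{Step 2: The first term.}
By (\ref{pairing}), along $s=0$ we have $G(\partial_sc,\partial_tc)=\int_S\tr(\beta\wedge*_t\alpha)$, where $*_t$ is the Hodge star of $g_t$. The form $*_t\alpha$ takes values in the fixed bundle $\fso(Q)$, and so does its $t$-derivative. That derivative has zero trace pairing with $\beta(0,0)$. Hence, at the origin,
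\begin{equation}\label{firstterm}
\partial_t\,G(\partial_sc,\partial_tc)=\int_S\tr(\partial_t\beta\wedge*\alpha).
\end{equation}

\smallskip
\emph{Step 3: The second term.}
Put $t=0$. Write $\alpha_s=\alpha(s,0)$, and let $(\ ,\ )_s$ be the pairing of forms for the structure at $(s,0)$. It is differentiable in $s$ by Lemma \ref{smooth}. At $s=0$,
\begin{equation}\label{secondterm}
\begin{split}
\partial_s\,G(\partial_tc,\partial_tc)
&\overset{\text{(i)}}{=}\partial_s(\alpha_s,\alpha_s)_s
=2(\partial_s\alpha,\alpha_0)_0+\partial_s(\alpha_0,\alpha_0)_s\\
&\overset{\text{(ii)}}{=}2\int_S\tr(\partial_s\alpha\wedge*\alpha).
\end{split}
\end{equation}
(i): The function $(\alpha_s,\alpha_s)_s-G(\partial_tc,\partial_tc)$ is nonnegative by (\ref{upper}). It vanishes at $s=0$ because $\alpha_0$ is harmonic, so its derivative vanishes there.

\noindent
(ii): By Lemmas \ref{round} and \ref{minimum}, the function $s\mapsto(\alpha_0,\alpha_0)_s$ has a minimum at $s=0$. In the remaining term, $\alpha_0^\dagger=\alpha_0$.

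\smallskip
By (\ref{mixed}), (\ref{firstterm}) and (\ref{secondterm}), the right side of (\ref{second}) is zero. Since $V$ and $N$ were arbitrary and $\mathrm{II}$ is symmetric, $\mathrm{II}=0$.
\end{proof}

\subsection*{The DG metric}
Theorems \ref{WP} and \ref{total} are now proved. The choice $F=\sigma$ entered only through Lemma \ref{smooth}, and only one derivative was used. For Theorem \ref{DGtotal} it suffices to supply that derivative when $F=k$.

\begin{proof}[Proof of Theorem \ref{DGtotal}]
Consider a smooth family of convex structures. Each domain $\Omega_u$ is strictly convex \cite{Benoist}, and $\rho_u$ is projective Anosov, with limit map a homeomorphism $\zeta_u:\partial\pi_1(S)\to\partial\Omega_u$ (see \cite[\S 6]{GW}). The limit map of a projective Anosov representation depends real analytically on the representation, in a H\"older norm \cite[Theorem 6.1]{BCLS}. For $u$ near a given value, we may thus work in one affine chart $\{x_3=1\}$ containing every $\overline{\Omega}_u$.

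Let $\eta_u(a)=\max_z\,a\cdot\zeta_u(z)$, for $a\in\RR^2$, be the support function of $\Omega_u$. For $a\ne0$ the maximum is attained at a single point $z$, which therefore varies continuously. It follows that $\eta_u(a)$ is $C^1$ in $u$, with derivative $a\cdot(\partial_u\zeta_u)(z)=O(|a|)$. Up to a null set, $\cC_u^*$ consists of the functionals $(y,x_3)\mapsto bx_3-a\cdot y$ with $b>\eta_u(a)$. Integrating in $b$ gives
\[
k_u(y,x_3)=\frac1{x_3}\int_{\RR^2}e^{\,a\cdot y-x_3\eta_u(a)}\,da.
\]
Locally uniformly in $u$ and in $(y,x_3)\in\cC_u$, the exponent is at most $-\varepsilon|a|$ for some $\varepsilon>0$. By dominated convergence, $k_u$ and all its derivatives in $(y,x_3)$ are jointly $C^1$ in $(u,y,x_3)$. Hence $(g_u,h_u)$ is $C^1$ in $u$, and the DG metric is $C^1$ by the second paragraph of the proof of Lemma \ref{smooth}.

The proof of Theorem \ref{total} now applies unchanged. The second fundamental form of $\cT(S)$ vanishes, so every Weil-Petersson geodesic is a geodesic of the DG metric.
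\end{proof}

\end{document}
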